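\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QE}{\mathbb{Q}_E}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ind}[1]{\llbracket #1\rrbracket}
\newcommand{\one}{\mathbf{1}}

\title[Plateaux for the entropy of $\alpha$-continued fractions]{A short proof of the classification of plateaux for the entropy of $\alpha$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carminati and Tiozzo proved that the entropy $h(\alpha)$ of $\alpha$-continued fractions is constant on neutral tuning windows, and that all its plateaux arise in this way. We give a short proof, based on a formula which expresses $1/h(\alpha)$ through the mean of an alternating sum of regular partial quotients. Neither matching, nor H\"older continuity, nor Hausdorff dimension is used. We also recover their list of the plateaux and their description of the monotonic behaviour of $h$.
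\end{abstract}

\maketitle

\section{Introduction}

Regular continued fractions are generated by the Gauss map $G(x):=\{1/x\}$. Nakada \cite{N} placed it in a one-parameter family, the \emph{$\alpha$-continued fraction transformations} $T_\alpha:[\alpha-1,\alpha]\to[\alpha-1,\alpha]$, given by $T_\alpha(0):=0$ and
$$T_\alpha(x):=\frac1{|x|}-\Big\lfloor\frac1{|x|}+1-\alpha\Big\rfloor\qquad(x\neq0).$$
For $0<\alpha\le1$, let $h(\alpha)$ be the entropy of $T_\alpha$ with respect to its absolutely continuous invariant probability measure.

Nakada computed $h$ on $[1/2,1]$, where it is constant up to $g:=(\sqrt5-1)/2$ and decreasing afterwards. For smaller parameters the experiments of Luzzi and Marmi \cite{LM} revealed a much more intricate graph. Nakada and Natsui \cite{NN} showed that $h$ is locally monotone where the orbits of $\alpha$ and $\alpha-1$ match. The intervals where this happens were determined in \cite{CT1}: apart from $(g,1]$, they are the \emph{maximal quadratic intervals} $I_r$, labelled by a set $\QE$ of rationals. Their complement is the \emph{bifurcation set} $\EE$. Kraaikamp, Schmidt and Steiner \cite{KSS} proved that $(g^2,g)$ is a \emph{plateau}, that is, a maximal open interval on which $h$ is constant.

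All plateaux were then found by Carminati and Tiozzo \cite{CT}. To each $r\in\QE$ they attach a \emph{tuning window} $W_r\supset I_r$ and a \emph{tuning operator} $\tau_r$. The window is \emph{neutral} if the partial quotients in the even-length expansion of $r$ have alternating sum zero. (All definitions are recalled below.) The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[\cite{CT}]\label{plateaux}
If $W_r$ is a neutral tuning window, then $h$ is constant on $\overline{W_r}$. Conversely, each plateau of $h$ is the interior of a neutral tuning window.
\end{theorem}

The proof in \cite{CT} starts from the matching theory of \cite{NN,CT1}. To exclude a devil's staircase inside a window, it combines the H\"older continuity of $h$, obtained in \cite{T} by perturbation theory, with a bound on the Hausdorff dimension of $\EE\cap W_r$. For the converse it uses a factorization into untuned parameters and a density theorem for dominant parameters from \cite{CT2}.

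None of this is needed here. Let $n$ be the first time at which the Gauss orbit of $x=[0;a_1,a_2,\dots]$ falls below $\alpha$, and let $\mu$ be the Gauss measure. By counting the steps of $T_\alpha$ along a Gauss orbit we show that
\begin{equation}\label{formula}
\frac{h(1)}{h(\alpha)}=1+\int\Phi_\alpha\,d\mu,\qquad\text{where}\quad\Phi_\alpha(x):=\sum_{j=1}^{n}(-1)^{j+1}(a_j-2).
\end{equation}
As $\alpha$ crosses a neutral window, it is the \emph{integrand} which does not change, so the question of a staircase never arises. For the converse we take the rational $r$ of least denominator in a plateau. If the plateau were larger than $W_r$, one branch of an iterate of $G$ would propagate the vanishing of the integrand beyond its right endpoint.

Tuning operators play no role in this argument. Once they are introduced, we quickly recover the exact list of plateaux (Theorem \ref{last}) and the two other results of \cite{CT}.

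\begin{theorem}[\cite{CT}]\label{main}
Let $r,p\in\QE$. If $h$ decreases on $I_r$, then it has the same type of monotonicity (increasing, constant or decreasing) on $I_{\tau_r(p)}$ as on $I_p$. If $h$ increases on $I_r$, the same holds with increasing and decreasing exchanged.
\end{theorem}

\begin{theorem}[\cite{CT}]\label{classmon}
Near any $\alpha\notin\EE$ the entropy is monotone. For $\alpha\in\EE$ one of the following holds:
\begin{itemize}
\item[(i)] $h$ is constant just to the left of $\alpha$ and strictly monotone just to the right;
\item[(ii)] $\alpha$ is interior to a neutral window, so that $h$ is constant near $\alpha$;
\item[(iii)] each neighbourhood of $\alpha$ contains infinitely many maximal intervals of each of the three types of monotonicity.
\end{itemize}
\end{theorem}

Formula \eqref{formula} has close relatives. Computing $h$ by converting $\alpha$-expansions into regular ones goes back to Kraaikamp \cite{K} for $\alpha\ge1/2$; for all $\alpha$ see \cite{NN} and \cite[\S4]{KSS}. In \cite{KSS} it is shown that $h(\alpha)$ times the mass of a planar natural extension equals $\pi^2/6$. Dajani, Kraaikamp and Sanderson \cite{DKS} obtain a natural extension of $T_\alpha$ by inducing that of the Farey map, on a region defined through the parity of a hitting time of $[0,\alpha)$. One may regard \eqref{formula} as a one-dimensional form of these results, and our contribution lies in the use we make of it. The choice of the rational of least denominator is borrowed from \cite{CT1}. Lemma \ref{suffix} uses the basic property of \emph{nice intervals} \cite{M}, which were applied to matching in \cite{BCMP}.

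Section \ref{backg} fixes notation and section \ref{match} contains the one combinatorial lemma we need. Formula \eqref{formula} is established in section \ref{sec:formula}, and the proof of Theorem \ref{plateaux} is completed in section \ref{sec:plateaux}. Sections \ref{sec:tuning} and \ref{sec:class} deal with the remaining statements.

\section{Background and definitions}\label{backg}

\subsection{Continued fractions}
A \emph{string} is a finite sequence $S=(a_1,\dots,a_n)$ of positive integers, and $|S|:=n$. It acts on $[0,1]$ by
$$S\cdot z:=[0;a_1,\dots,a_{n-1},a_n+z]=\frac{p_{n-1}z+p_n}{q_{n-1}z+q_n},$$
where $p_j/q_j=[0;a_1,\dots,a_j]$. This map is increasing for even $n$ and decreasing for odd $n$, and $G^n(S\cdot z)=z$ for $0<z<1$. For non-empty $S$ we shall use two elementary facts.
\begin{itemize}
\item[(F1)] The function $S\cdot z-z$ is strictly decreasing, and vanishes at $z=[0;\overline S]$.
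\item[(F2)] If $z=k/l\in(0,1)$ is in lowest terms, then $S\cdot z$ has denominator $q_{n-1}k+q_nl$. This exceeds the denominators of $z$, $S\cdot0$ and $S\cdot1$.
\end{itemize}

\begin{definition}
The \emph{weight} of $S$ is $w(S):=\sum_{j=1}^n(-1)^{j+1}(a_j-2)$.
\end{definition}

Clearly $w(AB)=w(A)+(-1)^{|A|}w(B)$. A rational $r\in(0,1)$ has two expansions, $(\dots,a)$ and $(\dots,a-1,1)$ with $a\ge2$. We call $S_0$ the one of even length and $S_1$ the one of odd length. Since $a-2=(a-3)-(1-2)$, they have the same weight, and we set
$$\ind r:=w(S_0)=w(S_1).$$
In $w(S_0)$ the terms $-2$ cancel, so $\ind r$ is the alternating sum of the digits of $S_0$, called the \emph{matching index} in \cite{CT}. We call $r$, and the intervals attached to it, \emph{neutral} if $\ind r=0$.

\subsection{Invariant measures}
For $0<\alpha\le1$ the map $T_\alpha$ has a unique absolutely continuous invariant probability $\mu_\alpha$. This measure is ergodic, and Rohlin's formula
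$$h(\alpha)=\int\log|T_\alpha'|\,d\mu_\alpha<\infty$$
holds (see \cite[\S\S1--2]{LM}). For $\alpha=1$ we have $d\mu_1=d\mu=dx/((1+x)\log2)$ and $h(1)=\pi^2/(6\log2)$. These facts and Birkhoff's ergodic theorem are the only results we use without proof.

\section{Matching intervals}\label{match}

Given a rational $r\in(0,1)$, put $\alpha_i:=[0;\overline{S_i}]$ for $i=0,1$, and $\omega:=S_1\cdot\alpha_0$. We write $\alpha_i(r)$, $\omega(r)$ when several rationals are involved. Then $\omega<\alpha_1<r<\alpha_0$, and we define
\begin{align}
I_r&:=(\alpha_1,\alpha_0)=S_1\cdot(0,\alpha_1)\ \cup\ \{r\}\ \cup\ S_0\cdot(0,\alpha_0),\label{Ir}\\
W_r&:=[\omega,\alpha_0)=S_1\cdot(0,\alpha_0]\ \cup\ \{r\}\ \cup\ S_0\cdot(0,\alpha_0).\label{Wr}
\end{align}
The \emph{bifurcation set} is the closed set $\EE:=[0,g]\setminus\bigcup_rI_r$. If both endpoints of $I_r$ lie in $\EE$, we say that $I_r$ is \emph{maximal}, write $r\in\QE$, and call $W_r$ a \emph{tuning window}.

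By (F1), an irrational $x$ whose expansion begins with $S$ satisfies $G^{|S|}(x)<x$ exactly when $x\in S\cdot(0,[0;\overline S])$. These sets are the halves of the intervals $I_r$, together with $(g,1)$ for $S=(1)$. Hence, as observed in \cite{BCIT},
$$\EE=\{x\in[0,1]\ :\ G^k(x)\ge x\ \text{ for all }k\ge0\}.$$
The non-zero points of $\EE$ are irrational. For example, $1/n=[0;n]=[0;n-1,1]$ belongs to $\QE$ for $n\ge2$, and $\ind{1/n}=n-2$.

\begin{lemma}\label{suffix}
Let $u<v$ be non-zero points of $\EE$, and let $r=[0;S_0]=[0;S_1]$ be a rational of least denominator in $(u,v)$. If $S_i=AB$ with $A$ and $B$ non-empty, then
$$B\cdot[0,v]\subseteq[v,1].$$
Moreover, $r\in\QE$ and $I_r\subseteq(u,v)$.
\end{lemma}

\begin{proof}
We first show that $B\cdot0>v$. This is clear if $B=(1)$. Otherwise $r=A\cdot(B\cdot0)$ with $0<B\cdot0<1$, so by (F2) none of the rationals $A\cdot0$, $A\cdot1$, $B\cdot0$ lies in $[u,v]$. Thus $[u,v]$ is contained in $A\cdot(0,1)$, where $G^{|A|}$ is monotone. It follows that $B\cdot0=G^{|A|}(r)$ lies between $G^{|A|}(u)\ge u$ and $G^{|A|}(v)\ge v$. As it is not in $[u,v]$, it exceeds $v$.

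If $B\cdot[0,v]$ contained a point below $v$, we would therefore have $v=B\cdot z$ for some $0<z<v$. Then $G^{|B|}(v)=z<v$, which is impossible since $v\in\EE$.

Finally, $I_r$ contains $r$ and misses $\EE$, so $I_r\subseteq(u,v)$. Each point of the orbit of $\alpha_i$ is either $\alpha_i$ or of the form $B\cdot\alpha_i\ge v\ge\alpha_i$. Hence $\alpha_i\in\EE$.
\end{proof}

Since $\EE$ accumulates at $0$, the lemma applies to each component of $[0,g]\setminus\EE$ and shows that it is a maximal interval, as was proved in \cite{CT1}. Conversely, for $r\in\QE$ the lemma applies to $(u,v)=I_r$, in which $r$ has the least denominator by \eqref{Ir} and (F2). This gives
\begin{equation}\label{above}
G^j(S_i\cdot z)\ge\alpha_0\qquad\text{for } r\in\QE,\quad 0<z\le\alpha_0,\quad 0<j<|S_i|.
\end{equation}

\section{A formula for the entropy}\label{sec:formula}

\subsection{The alternating sum}
Let $X\subset(0,1)$ be the set of irrationals with unbounded partial quotients. It has full measure, is disjoint from $\EE$, and is invariant under $G$ and under all maps $z\mapsto S\cdot z$. For $0<\alpha\le1$ and $x=[0;a_1,a_2,\dots]\in X$ define
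$$n_\alpha(x):=\min\{n\ge0:G^n(x)<\alpha\},\qquad\Phi_\alpha(x):=w(a_1,\dots,a_{n_\alpha(x)}).$$
Thus $\Phi_\alpha(x)=0$ for $x<\alpha$, and
\begin{equation}\label{cocycle}
\Phi_\alpha(x)=w(S)+(-1)^{|S|}\Phi_\alpha(z)\qquad\text{if }x=S\cdot z\text{ and }G^j(x)\ge\alpha\text{ for }0\le j<|S|.
\end{equation}

The function $\Phi_\alpha$ is integrable. Indeed, the digits $a_1,\dots,a_{n_\alpha(x)}$ are at most $1/\alpha$, so $|\Phi_\alpha|\le n_\alpha/\alpha$. The derivative of $z\mapsto S\cdot z$ varies by a factor of at most $4$, so in any cylinder $S\cdot(0,1)$ the next digit exceeds $1/\alpha$ on a proportion at least $\alpha/8$. Hence $\{n_\alpha\ge k\}$ has Lebesgue measure at most $(1-\alpha/8)^k$.

\begin{proposition}\label{count}
For $0<\alpha\le1$ we have $h(1)=h(\alpha)\big(1+\int\Phi_\alpha\,d\mu\big)$.
\end{proposition}

\begin{proof}
Identify $[\alpha-1,\alpha)$ with $[0,1)$ by reduction modulo $1$. Then $T_\alpha$ becomes the map
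$$F(y)=G(y)\quad\text{if }y<\alpha,\qquad F(y)=\Big\{\frac1{1-y}\Big\}\quad\text{if }y\ge\alpha.$$
Let $y=[0;a,a_2,\dots]\ge\alpha$ be irrational. From
$$\frac1{1-y}=1+\frac1{a-1+G(y)}$$
we see that $F(y)=[0;a-1,a_2,\dots]>y$ if $a\ge2$, and $F(y)=G^2(y)$ if $a=1$. Therefore $F^a(y)=G^2(y)$. Together with \eqref{cocycle} for $S=(a)$, this gives for $y\in X$:
\begin{itemize}
\item if $y<\alpha$, one step of $G$ takes $1=1+\Phi_\alpha(y)$ steps of $F$;
\item if $y\ge\alpha$, two steps of $G$ take $a=\big(1+\Phi_\alpha(y)\big)+\big(1+\Phi_\alpha(G(y))\big)$ steps of $F$.
\end{itemize}
Starting from $x\in X$ and applying these rules in succession, we obtain infinitely many $n$ such that
$$F^{m_n}(x)=G^n(x),\qquad m_n:=\sum_{k=0}^{n-1}\big(1+\Phi_\alpha(G^k(x))\big)\ge n/2.$$
Unless the Gauss orbit of $x$ hits $\alpha$, which happens for countably many $x$, the same steps apply to all irrationals near $x$. Hence the derivatives agree as well, and
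$$\frac1n\log|(G^n)'(x)|=\frac{m_n}n\cdot\frac1{m_n}\log|(F^{m_n})'(x)|.$$
Let $n\to\infty$ along these times. By the ergodic theorem and Rohlin's formula, for $\mu_\alpha$-almost every $x$ the left side tends to $h(1)$, and the two factors on the right tend to $1+\int\Phi_\alpha\,d\mu$ and $h(\alpha)$.
\end{proof}

For instance, if $\alpha\ge g$ then $\Phi_\alpha=-1$ on $X\cap[\alpha,1)$, because $G$ maps $(g,1)$ into $(0,g)$. We recover Nakada's formula $h(\alpha)=\pi^2/(6\log(1+\alpha))$; in particular $h$ is strictly decreasing on $[g,1]$.

\subsection{Comparing two parameters}

\begin{lemma}\label{compare}
Let $0<\alpha<\beta\le1$. If $\Phi_\alpha$ is zero, positive, or negative throughout $X\cap[\alpha,\beta)$, then $h(\beta)-h(\alpha)$ is respectively zero, positive, or negative.
\end{lemma}

\begin{proof}
Put $\psi_k:=\one_{\{n_\beta=k\}}\,\Phi_\alpha\circ G^k$. These functions have disjoint supports, and \eqref{cocycle} gives $\Phi_\alpha-\Phi_\beta=\sum_{k\ge0}(-1)^k\psi_k$. Moreover $\psi_{k+1}=\one_{[\beta,1)}\,\psi_k\circ G$. Grouping the terms in pairs and using the invariance of $\mu$, we get
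$$\frac{h(1)}{h(\alpha)}-\frac{h(1)}{h(\beta)}=\sum_{k\text{ even}}\int(\psi_k-\psi_{k+1})\,d\mu=\sum_{k\text{ even}}\int_{(0,\beta)}\psi_k\circ G\,d\mu.$$
The non-zero values of $\psi_k$ are values of $\Phi_\alpha$ on $[\alpha,\beta)$. So in the first case all terms vanish, and in the other cases no term has the wrong sign. In those cases the term $k=0$ is non-zero, since $G$ maps a subinterval of $(0,\beta)$ onto $(\alpha,\beta)$.
\end{proof}

As a first application we reprove the monotonicity theorem of \cite{NN,CT1}.

\begin{proposition}\label{mono}
Let $r\in\QE$. On $\overline{I_r}$ the entropy is strictly increasing if $\ind r>0$, constant if $\ind r=0$, and strictly decreasing if $\ind r<0$.
\end{proposition}

\begin{proof}
Let $\alpha_1\le\alpha<\alpha_0$ and $x\in X\cap[\alpha,\alpha_0)$. By \eqref{Ir}, $x=S_i\cdot z$ with $z<\alpha_i$ for some $i$. By \eqref{above} and \eqref{cocycle},
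$$\Phi_\alpha(x)=\ind r+(-1)^i\Phi_\alpha(z).$$
If $z<\alpha$, the last term vanishes. Otherwise $i=0$ and $z\in[\alpha,\alpha_0)$, with $n_\alpha(z)<n_\alpha(x)$. By induction, $\Phi_\alpha(x)=m\ind r$ for some integer $m\ge1$. Now apply Lemma \ref{compare}.
\end{proof}

\section{Plateaux: proof of Theorem \ref{plateaux}}\label{sec:plateaux}

\subsection{Intervals on which the entropy is constant}
The first case of the next proposition is the first half of Theorem \ref{plateaux}.

\begin{proposition}\label{constant}
Let $0<u<v\le g$, and suppose that either
\begin{itemize}
\item[(a)] $[u,v)$ is a neutral tuning window, or
\item[(b)] every maximal interval which meets $(u,v)$ is neutral.
\end{itemize}
Then $\Phi_u=0$ on $X\cap(0,v)$, and $h$ is constant on $[u,v]$.
\end{proposition}

\begin{proof}
Let $x\in X\cap[u,v)$. In case (a), with $[u,v)=W_r$, formula \eqref{Wr} gives $x=S_i\cdot z$ with $z<\alpha_0=v$. In case (b), $x$ lies in a neutral maximal interval $I_r$, and \eqref{Ir} and (F1) give $x=S_i\cdot z$ with $z<\alpha_i$ and $z<x<v$.

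In both cases $w(S_i)=0$, and by \eqref{above} we have $G^j(x)\ge\alpha_0>u$ for $0<j<|S_i|$. So $\Phi_u(x)=\pm\Phi_u(z)$ by \eqref{cocycle}, with $z<v$ and $n_u(z)<n_u(x)$. Induction on $n_u$ shows that $\Phi_u=0$ on $X\cap(0,v)$. By Lemma \ref{compare}, $h(\beta)=h(u)$ for all $\beta\in(u,v]$.
\end{proof}

\subsection{Every plateau is a window}
Let $U=(u,v)$ be a plateau. By Proposition \ref{mono}, a maximal interval which meets $U$ is neutral, and so it is contained in $U$. Also $v\le g$, and $u>0$ because the non-neutral intervals $I_{1/n}$, $n\ge3$, accumulate at $0$. Therefore $u$ and $v$ are non-zero points of $\EE$, and Proposition \ref{constant}(b) gives
\begin{equation}\label{vanish}
\Phi_u=0\quad\text{on }X\cap(0,v).
\end{equation}
Let $r=[0;S_0]=[0;S_1]$ be a rational of least denominator in $U$. By Lemma \ref{suffix}, $r\in\QE$, and $r$ is neutral because $I_r$ meets $U$.

We claim that \emph{neither $S_0\cdot v$ nor $S_1\cdot v$ lies in $U$}. Suppose that $S_i\cdot v\in U$. By Lemma \ref{suffix}, $B\cdot v\ge v>u$ for every non-empty proper suffix $B$ of $S_i$. So there is $\varepsilon>0$ such that, for all $z\in[v,v+\varepsilon)$, we have $S_i\cdot z\in U$ and $B\cdot z>u$ for all these $B$. If such a $z$ belongs to $X$, then \eqref{vanish} and \eqref{cocycle} yield
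$$0=\Phi_u(S_i\cdot z)=\ind r\pm\Phi_u(z)=\pm\Phi_u(z).$$
Thus $\Phi_u=0$ on $X\cap(0,v+\varepsilon)$. By Lemma \ref{compare}, $h$ is constant on $(u,v+\varepsilon)$, which contradicts the maximality of $U$. This proves the claim.

Since $S_1\cdot v<r<S_0\cdot v$ and $r\in U$, the claim means that $S_0\cdot v\ge v$ and $S_1\cdot v\le u$. The first inequality gives $v\le\alpha_0$, by (F1). The second then gives $u\ge S_1\cdot v\ge S_1\cdot\alpha_0=\omega$. Hence $U\subseteq(\omega,\alpha_0)$. As $h$ is constant on $W_r$ and $U$ is maximal, $U=(\omega,\alpha_0)$. The proof of Theorem \ref{plateaux} is complete.\qed

\section{Tuning and monotonicity of entropy: proof of Theorem \ref{main}}\label{sec:tuning}

\subsection{Tuning operators}
The definitions and statements of this section are those of \cite{CT}; the proofs are shortened by the use of \eqref{above}. For $r\in\QE$, the \emph{tuning operator} $\tau_r$ replaces each digit $a$ of a finite or infinite expansion by the string $S_1S_0^{a-1}$. This string has odd length, so $\tau_r$ preserves the parity of lengths.

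The two expansions of a rational $p\in(0,1)$ are sent to strings $CS_0$ and $CS_1$ for some $C$, and these are the two expansions of a single rational $\tau_r(p)$. Consequently $\tau_r$ sends the endpoints of $I_p$ and $W_p$ to those of $I_{\tau_r(p)}$ and $W_{\tau_r(p)}$. Comparing the images of a digit, we also see that $\tau_{\tau_r(p)}=\tau_r\circ\tau_p$.

\begin{lemma}\label{tuning}
Let $r\in\QE$. Then $\tau_r$ is a bijection from $\QE$ onto $(\QE\cap W_r)\setminus\{r\}$. For $p\in\QE$ we have $W_{\tau_r(p)}\subseteq[\omega(r),r)$ and
\begin{equation}\label{product}
\ind{\tau_r(p)}=-\ind r\,\ind p.
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau_r$, and call $S_0$ and $S_1$ \emph{blocks}. Both blocks map $[0,\alpha_0]$ into itself. So an infinite concatenation of blocks represents a number in $[\omega,r)$ if it starts with $S_1$, and in $(r,\alpha_0]$ if it starts with $S_0$. In particular $\tau(x)\in[\omega,r)$ for irrational $x$, which gives the inclusion of windows.

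The map $\tau$ is strictly increasing on irrationals. Indeed, let the expansions of $x$ and $y$ begin with $(P,a)$ and $(P,b)$, where $a<b$. With $C:=\tau(P)S_1S_0^{a-1}$ we have $\tau(x)=C\cdot z$ and $\tau(y)=C\cdot z'$, where $z<r<z'$. Since $|C|\equiv|P|+1\pmod2$, each of the inequalities $x>y$ and $\tau(x)>\tau(y)$ holds exactly when $|P|$ is even.

The orbit of $\tau(x)$ consists of the points $\tau(G^k(x))$, of points starting with a block $S_0$, and of points starting inside a block. Those of the last two kinds exceed $r>\tau(x)$, the last by \eqref{above}. So $\tau(x)\in\EE$ if and only if $x\in\EE$. Applied to the endpoints of $I_p$, this shows that $\tau(p)\in\QE$ if and only if $p\in\QE$. Since a maximal interval is determined by its right endpoint, $\tau$ is injective on $\QE$.

For surjectivity, let $s\in\QE\cap W_r$ with $s\ne r$, let $P$ be its even expansion, and put $\beta:=[0;\overline P]$. The intervals $I_s$ and $I_r$ are disjoint, so $\omega<\beta<r$. As $\beta\in\EE$, its orbit stays above $\omega$. By \eqref{Wr} and \eqref{above}, the expansion of $\beta$ is then a concatenation of blocks, starting with $S_1$, and a new block begins exactly when the orbit is below $\alpha_0$. This is the case at time $|P|$. Hence $P=\tau(P')$ for a string $P'$ of even length, and $s=\tau(p)$ with $p=[0;P']\in\QE$.

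Finally, $w(S_1S_0^{a-1})=\ind r-(a-1)\ind r=-\ind r\,(a-2)$. Taking the alternating sum over the digits of $p$ gives \eqref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine \eqref{product} with Proposition \ref{mono}.
\end{proof}

\subsection{Characterization of plateaux}
An element of $\QE$ is \emph{untuned} if it is not of the form $\tau_r(p)$ with $r,p\in\QE$.

\begin{theorem}[\cite{CT}]\label{last}
The plateaux of $h$ are exactly the interiors of the windows $W_s$ for which
\begin{itemize}
\item[(NR)] $s$ is neutral and untuned, or
\item[(FR)] $s=\tau_{r_1}(r_0)$, with $r_0\in\QE$ neutral and untuned and $r_1\in\QE$ not neutral.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{plateaux}, the plateaux are the interiors of the neutral windows which lie in no larger neutral window. By Lemma \ref{tuning}, these are the $W_s$ such that
\begin{equation}\tag{$*$}
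s\text{ is neutral, and }s\notin\tau_r(\QE)\text{ for every neutral }r\in\QE.
\end{equation}
Assume $(*)$. If $s$ is untuned, (NR) holds. Otherwise write $s=\tau_{r_1}(r_0)$ with $r_0,r_1\in\QE$ and the digit sum of $r_0$ as small as possible. Then $r_0$ is untuned: from $r_0=\tau_q(p)$ we would get $s=\tau_{\tau_{r_1}(q)}(p)$, and $p$ has a smaller digit sum. By $(*)$, $r_1$ is not neutral, so $r_0$ is neutral by \eqref{product}. This is (FR).

Conversely, (NR) clearly implies $(*)$. Assume (FR), so that $s$ is neutral by \eqref{product}, and suppose that $s=\tau_r(p)$ with $r$ neutral. Then $r\ne r_1$, and $s$ lies in both $[\omega(r),r)$ and $[\omega(r_1),r_1)$. So the smaller of $r$ and $r_1$ lies in the window of the larger. Hence, for some $q\in\QE$, either $r_1=\tau_r(q)$ or $r=\tau_{r_1}(q)$. In the first case $r_1$ would be neutral. In the second, $\tau_{r_1}(r_0)=\tau_{r_1}(\tau_q(p))$, and $r_0=\tau_q(p)$ would not be untuned.
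\end{proof}

\section{Classification of local monotonic behaviour}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{classmon}]
For $\alpha\notin\EE$, use Proposition \ref{mono} or Nakada's formula. Let now $\alpha\in\EE$.

For $n\ge5$ and $k\in\{2,3,4\}$, the rational $[0;n,n-1,2,k]$ has index $3-k$. It belongs to $\QE$, since in both its expansions the first digit exceeds all the others. By Lemma \ref{tuning}, every non-neutral window thus contains infinitely many maximal intervals of each type. If $s$ has denominator $q$, then $W_s$ has length at most $2/q^2$ by \eqref{Wr}. So if every neighbourhood of $\alpha$ meets infinitely many non-neutral maximal intervals, then every neighbourhood contains a non-neutral window, and (iii) holds.

Otherwise $\alpha>0$, and by Proposition \ref{constant}(b) there are two possibilities on each side of $\alpha$. Either $h$ is constant near $\alpha$ on that side, or $\alpha$ is adjacent on that side to a non-neutral maximal interval or to $(g,1]$. If $h$ is constant on the left, we obtain (i) or, by Theorem \ref{plateaux}, (ii).

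It remains to exclude that $\alpha=[0;\overline{S_0}]$ is the right endpoint of a non-neutral maximal interval. Suppose it is. If $h$ were constant on the right, $\alpha$ would be the left endpoint $\omega(r)$ of a plateau. Being periodic, it would belong to the orbit of $\alpha_0(r)>\alpha$, contrary to $\alpha_0(r)\in\EE$. So $\alpha$ equals $g$ or the left endpoint of a maximal interval, and therefore has an odd period. Then $S_0$ is an even power of a string of odd length. This forces $w(S_0)=0$, a contradiction.
\end{proof}

\end{document}
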